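\documentclass[a4paper,12pt]{article}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}

\newcommand{\Xb}{\,\overline{\!X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\operatorname{diam}}

\title{\bfseries A short construction of EZ-structures\\ for bicombable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

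\begin{abstract}
We give a short proof of Danielski's theorem that a geometric action on a finite-dimensional proper metric space with an equivariant, consistent and conical bicombing gives rise to an EZ-structure. The compactification is an inverse limit of balls, and all of its geometry is controlled by one inequality. The proof involves no geodesic rays, and uses neither consistency nor convexity of the bicombing.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

A conical geodesic bicombing is a weak form of non-positive curvature, common to CAT(0) spaces, normed spaces and injective metric spaces. It is natural to expect a group acting geometrically on such a space to have a boundary as well behaved as the visual boundary of a CAT(0) space. This is made precise by the EZ-structures of Bestvina \cite{Bes96} and Farrell and Lafont \cite{FL05}, see Definition~\ref{def:ez}. The purpose of this article is to give a simple proof of the following.

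\begin{introtheorem}\label{t:main}
Suppose that a group $G$ acts geometrically on a finite-dimensional proper metric space $(X,d)$ carrying a conical, $G$-equivariant geodesic bicombing $\sigma$. Then $G$ has an EZ-structure $(\Xb,Z)$ with $\Xb\setminus Z=X$.
\end{introtheorem}

The main theorem of Danielski \cite{Dan25} is the case in which $\sigma$ is also consistent, and hence convex. He gives two proofs. The first rests on the boundary theory of Descombes and Lang \cite[Section 5]{DL15}. There one introduces asymptotic classes of $\sigma$-rays, represents each class by a unique ray from any given point, and shows that the resulting topology is independent of that point. The second proof applies the theory of Engel and Wulff \cite{EW23}, which goes through $C^*$-algebras and Rips complexes. Basso \cite{Bas24} dispenses with consistency by first building a new, consistent bicombing, using a fixed point argument and an ultralimit, and then redoing the theory of rays for it. In view of \cite[Remark 2.5]{Dan25}, his work also yields Theorem~\ref{t:main}. Our contribution is therefore the proof, not the statement.

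We need neither a theory of rays nor a new bicombing. We move a point towards the basepoint one sphere at a time, and show that the conical inequality survives this iteration (Lemma~\ref{l:key}). The compactification is the inverse limit of the balls, and each $g\in G$ extends to it as the uniform limit of the maps $(\xi_1,\xi_2,\ldots)\mapsto g\xi_n$. The only result used without proof is the classical criterion for Euclidean retracts (Proposition~\ref{p:er}), which both proofs in \cite{Dan25} use as well.

Several ingredients are borrowed. Compactifying by an inverse limit of balls is classical for CAT(0) spaces \cite[Chapter II.8]{BH99}. It appears for consistent bicombings in \cite[Section 2]{Dan25}, and a general theory of such compactifications is developed in \cite{GG23}. For consistent $\sigma$ and $p=q$, Lemma~\ref{l:key} is essentially \cite[inequality (5.2)]{DL15}, cf.~\cite[Proposition 2.2]{Dan25}. Our checks of the ER and null-sequence conditions follow the usual pattern, cf.~\cite{BM91,DL15,Dan25}. The principle that equivariance of a combing up to bounded error suffices to extend the action is found in \cite{EW23}. To our knowledge, the new points are the iterated inequality and its use in place of the ray construction.

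Since consistency is not required, the main application in \cite{Dan25} no longer depends on the existence and uniqueness theorems for convex bicombings \cite[Theorems 1.1 and 1.2]{DL15}.

\begin{introcorollary}\label{c:inj}
If $G$ acts geometrically on a finite-dimensional proper injective metric space, or on a locally finite Helly graph, then $G$ has an EZ-structure.
\end{introcorollary}

\begin{proof}
Every injective metric space has a conical bicombing that is equivariant under all its isometries \cite[Proposition 3.8]{Lan13}, so Theorem~\ref{t:main} settles the first case. In the second case $G$ acts geometrically on the injective hull of the graph, which is a proper injective space and a locally finite polyhedral complex \cite[Theorem 6.3]{CCGHO25}. It is finite-dimensional by cocompactness, so the first case applies.
\end{proof}

\medskip
\textbf{Organisation of the paper.}
Section~\ref{s:prelim} contains the definitions. In Section~\ref{s:bdry} we prove the inequality and construct the compactification, and in Subsection~\ref{ss:ez} we prove Theorem~\ref{t:main}.

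\section{Preliminaries}\label{s:prelim}

We write $B(x,r)$ and $\overline B(x,r)$ for the open and closed balls in $(X,d)$. The space $X$ is \emph{proper} if its closed balls are compact. Dimension means covering dimension. An action by isometries is \emph{geometric} if the quotient is compact and, for every compact set $K$, only finitely many group elements $g$ satisfy $gK\cap K\ne\emptyset$.

\medskip
\textbf{Geodesic bicombings.}
A \emph{(geodesic) bicombing} is a continuous map $\sigma\colon X\times X\times[0,1]\to X$ for which every $\sigma(x,y,\cdot)$ is a constant speed geodesic from $x$ to $y$. It is \emph{conical} if
\[
d\big(\sigma(p,x,t),\sigma(q,y,t)\big)\le(1-t)\,d(p,q)+t\,d(x,y),
\]
and \emph{$G$-equivariant} if $g\sigma(x,y,t)=\sigma(gx,gy,t)$, in both cases for all values of the variables. It is \emph{consistent} if every subsegment of a chosen geodesic is, after reparametrisation, again a chosen geodesic. Any bicombing contracts $X$ to a point, and contracts each ball within itself to its centre.

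\medskip
\textbf{Euclidean retracts.}
A \emph{Euclidean retract} (ER) is a space homeomorphic to a retract of some $\mathbb R^N$. A space is \emph{locally contractible} if every neighbourhood $U$ of each point contains a neighbourhood of that point whose inclusion into $U$ is null-homotopic.

\begin{proposition}\label{p:er}
A compact metric space that is finite-dimensional, contractible and locally contractible is an ER.
\end{proposition}

Indeed, such a space embeds in some $\mathbb R^N$ \cite[Theorem 1.11.4]{Eng78} and is an absolute retract \cite[Theorem V.11.1]{Hu65}.

\medskip
\textbf{EZ-structures.}
We use the version of the notion for which the theorem is proved in \cite{Dan25}.

\begin{definition}\label{def:ez}
Let $Z$ be a closed subset of a compact space $\Xb$, and let $G$ act geometrically on $X=\Xb\setminus Z$. The pair $(\Xb,Z)$ is an \emph{EZ-structure} for $G$ if:
\begin{enumerate}[(a),itemsep=0pt]
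\item $Z$ is a \emph{Z-set}: some homotopy $\Xb\times[0,1]\to\Xb$ starts at the identity and takes values in $X$ at all positive times;
\item $\Xb$ is an ER;
\item the translates of each compact $K\subseteq X$ form a \emph{null-sequence}: given an open cover of $\Xb$, for all but finitely many $g\in G$ the set $gK$ lies in a member of the cover;
\item the action on $X$ extends to an action on $\Xb$ by homeomorphisms.
\end{enumerate}
\end{definition}

\section{Boundary via iterated retractions}\label{s:bdry}

Throughout, $(X,d)$ is a proper metric space with a conical bicombing $\sigma$, and $k,m,n$ are positive integers. For $p\in X$ consider the radial retraction
\[
r^p_n\colon X\to\overline B(p,n),\qquad r^p_n(x)=\sigma\Big(p,\,x,\,\frac{n}{\max(n,d(p,x))}\Big).
\]
It fixes $\overline B(p,n)$ pointwise, and slides every other point towards $p$ until its distance from $p$ is $n$. Put
\[
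x^p_n:=r^p_n\circ r^p_{n+1}\circ\dots\circ r^p_m(x),\qquad\text{where } m\ge\max(n,d(p,x)).
\]
This point does not depend on $m$, depends continuously on $x$, and satisfies
\[
x^p_n=r^p_n(x^p_{n+1}),\qquad d(p,x^p_n)=\min(n,d(p,x)),\qquad x^p_n=x\ \text{ for } n\ge d(p,x).
\]

\begin{lemma}\label{l:key}
Let $p,q,x,y\in X$ and suppose that $a:=\max(d(p,x),d(q,y))>0$. Then for every $n$
\[
d(x^p_n,y^q_n)\le d(p,q)+\frac{2n}{a}\,d(x,y).
\]
\end{lemma}

\begin{proof}
By symmetry we may assume that $a=d(p,x)\ge d(q,y)=:b$. Put $D=d(p,q)$, $a_k=\min(k,a)$ and $b_k=\min(k,b)$. Fix $k$ and let $\lambda=a_k/a_{k+1}$, so that $x^p_k=\sigma(p,x^p_{k+1},\lambda)$. The points $y^q_k$ and $\sigma(q,y^q_{k+1},\lambda)$ lie on one geodesic starting at $q$, at distances $b_k$ and $\lambda b_{k+1}$ from $q$, and $\lambda b_{k+1}\le\min(a_k,b)=b_k$. Hence conicality gives
\[
d(x^p_k,y^q_k)\le(1-\lambda)D+\lambda\, d(x^p_{k+1},y^q_{k+1})+(b_k-\lambda b_{k+1}).
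\]
This says exactly that the sequence $\big(d(x^p_k,y^q_k)-D-b_k\big)/a_k$ is non-decreasing. Its terms with $k\ge a$ are equal to $(d(x,y)-D-b)/a$. Since $b_n\le a_n\le n$ and $a-D-b\le d(x,y)$, we obtain
\[
d(x^p_n,y^q_n)\le D+a_n+\frac{a_n}{a}\big(d(x,y)-D-b\big)\le D+\frac{2n}{a}\,d(x,y).\qedhere
\]
\end{proof}

Fix a basepoint $o\in X$ and abbreviate $|x|=d(o,x)$, $B_n=\overline B(o,n)$ and $x_n=x^o_n$. Define
\[
\Xb:=\Big\{\xi\in\prod_{n\ge1}B_n:\ \xi_n=r^o_n(\xi_{n+1})\text{ for all }n\Big\},
\qquad
\delta(\xi,\eta):=\sup_{n\ge1}\frac{d(\xi_n,\eta_n)}{n^2}.
\]
The $n$-th term of the supremum is at most $2/n$, so the metric $\delta$ induces the product topology. As a closed subset of a product of compact spaces, $\Xb$ is compact.

The map $x\mapsto(x_n)_{n\ge1}$ is a continuous injection $X\to\Xb$. If $\xi\in\Xb$ and $|\xi_n|<n$, then $\xi_m=\xi_n$ for all $m\ge n$, so $\xi$ is the image of the point $\xi_n$. Thus our map takes $B(o,n)$ onto the open set $\{\xi:|\xi_n|<n\}$, with continuous inverse $\xi\mapsto\xi_n$. We may therefore regard $X$ as an open subspace of $\Xb$, and we put $Z:=\Xb\setminus X$.

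Under this identification the point $\xi_n\in X$ is the sequence $(\xi_1,\dots,\xi_n,\xi_n,\xi_n,\dots)$. Hence
\begin{equation}\label{eq:trunc}
\delta(\xi,\xi_n)\le\frac2n\qquad\text{for all }\xi\in\Xb,
\end{equation}
and in particular $X$ is dense in $\Xb$. Lemma~\ref{l:key} with $p=q=o$ gives
\begin{equation}\label{eq:far}
\delta(x,y)\le\frac{2\,d(x,y)}{|x|}\qquad\text{for all }x,y\in X\text{ with }x\ne o.
\end{equation}

\subsection{The EZ-structure}\label{ss:ez}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We verify the four conditions of Definition~\ref{def:ez} for $(\Xb,Z)$.

\medskip
(a) \textsc{Z-set.}
Join the consecutive terms of $\xi\in\Xb$ by geodesics, that is, put
\[
H_t(\xi):=\sigma(\xi_n,\xi_{n+1},t-n)\ \text{ for } n\le t\le n+1,\qquad H_\infty(\xi):=\xi.
\]
On $\Xb\times[1,\infty)$ the map $H$ is continuous and takes values in $X$. Let $n\le t\le n+1$. If $|\xi_n|<n$, then $H_t(\xi)=\xi_n$. If $|\xi_n|=n$, then $d(\xi_n,H_t(\xi))\le1$, so $\delta(\xi_n,H_t(\xi))\le2/n$ by \eqref{eq:far}. Together with \eqref{eq:trunc} this shows that
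\begin{equation}\label{eq:H}
\delta(\xi,H_t(\xi))\le\frac4n\qquad\text{for all }\xi\in\Xb\text{ and }t\ge n.
\end{equation}
Hence $H$ is continuous on $\Xb\times[1,\infty]$, and $(H_{1/s})_{s\in[0,1]}$ is the required homotopy.

\medskip
(b) \textsc{Euclidean retract.}
We apply Proposition~\ref{p:er}. The space $\Xb$ is contractible, because $H$ deforms it into the contractible space $X$.

For local contractibility, let $\xi\in\Xb$ and $\epsilon>0$. Fix $n>6/\epsilon$. By \eqref{eq:trunc}, some open $d$-ball $W\subseteq X$ centred at $\xi_n$ lies in the $\delta$-ball of radius $\epsilon$ about $\xi$. The set $V=\{\eta\in\Xb:\eta_n\in W\}$ is an open neighbourhood of $\xi$. For $\eta\in V$ and $t\in[n,\infty]$ we have $\delta(\eta_n,H_t(\eta))\le6/n<\epsilon$ by \eqref{eq:trunc} and \eqref{eq:H}. So, as $t$ runs from $\infty$ to $n$, the homotopy $H$ moves $V$ into $W$ inside the $\delta$-ball of radius $2\epsilon$ about $\xi$. Then $\sigma$ contracts $W$ within itself.

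For the dimension, cover the compact set $B_n\subseteq X$ by finitely many relatively open sets of $\delta$-diameter at most $1/n$, with no point in more than $\dim X+1$ of them. Their preimages under $\xi\mapsto\xi_n$ form an open cover of $\Xb$ with the same bound on multiplicity, and have $\delta$-diameter at most $5/n$ by \eqref{eq:trunc}. As $n$ is arbitrary, the Lebesgue number lemma gives $\dim\Xb\le\dim X$.

\medskip
(c) \textsc{Null-sequences.}
Let $K\subseteq X$ be compact. For each $n$, all but finitely many $g\in G$ satisfy $gK\cap B_n=\emptyset$, and for these $\diam_\delta(gK)\le2\diam_d(K)/n$ by \eqref{eq:far}. For large $n$ this is less than a Lebesgue number of the given cover.

\medskip
(d) \textsc{The action.}
Fix $g\in G$ and put $D=|go|$. The maps $f_n\colon\Xb\to\Xb$, $f_n(\xi)=g(\xi_n)$, are continuous. We claim that
\begin{equation}\label{eq:g}
\delta(f_n(x),gx)\le\frac{2D}{n-D}+\frac2n\qquad\text{for all }x\in X\text{ and }n>D.
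\end{equation}
If $|x|\le n$, then $f_n(x)=gx$, so assume that $|x|>n$. By equivariance of $\sigma$ we have $f_n(x)=(gx)^{go}_n$. This point is at distance $n$ from $go$, so $|f_n(x)|\ge n-D$. By Lemma~\ref{l:key} it is at $d$-distance at most $D$ from $(gx)^o_n$. Now \eqref{eq:far} bounds $\delta(f_n(x),(gx)^o_n)$ by the first summand in \eqref{eq:g}, and \eqref{eq:trunc} bounds $\delta((gx)^o_n,gx)$ by the second. This proves the claim.

Since $X$ is dense, \eqref{eq:g} shows that $(f_n)$ is uniformly Cauchy on the compact space $\Xb$. Its limit is a continuous map $\bar g\colon\Xb\to\Xb$ extending $g$. The identities $\overline{gh}=\bar g\circ\bar h$ and $\bar1=\id$ hold on $X$, and hence on $\Xb$. So $g\mapsto\bar g$ is an action by homeomorphisms.
\end{proof}

\begin{remark}
If $\sigma$ is consistent, then $x^p_n=r^p_n(x)$, and $\Xb$ is the inverse limit that is identified with the Descombes--Lang compactification in \cite[Section 2]{Dan25}. The two actions agree on the dense subset $X$, so in this case we recover the very EZ-structure of \cite{Dan25}. For a bicombing that is not consistent, we do not know whether $\Xb$ agrees with the compactification of \cite{Bas24}.
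\end{remark}

\end{document}
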